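# Critical $p$-variation of trees and of continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picard proved that the variation index of a continuous real path is the upper box dimension of its tree. We determine what the tree says about $p$-variation for every $p\ge1$, the critical exponent included. The largest and the smallest $p$-variation of the paths coding a given tree are computed, up to constant factors, from the metric of the tree; one can be infinite while the other is finite. If arbitrary paths onto the tree are allowed, the smallest $p$-variation is comparable to the packing content. This last result holds for every metric continuum, once balls are replaced by their connected components. It characterizes Hölder curves and their occupation measures.

## 1. Introduction

Let $\gamma$ be a continuous path in a metric space $(X,d)$, defined on a compact interval. For $p\ge1$, put
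$$V_p(\gamma):=\sup\sum_i d\big(\gamma(t_i),\gamma(t_{i+1})\big)^p,$$
where $(t_i)$ ranges over the finite increasing sequences of times. This number is finite exactly when a change of time makes $\gamma$ Hölder continuous with exponent $1/p$. A real-valued path $\omega$ codes a compact real tree $\mathbb T$, and Picard [15, Theorem 3.1] proved that
$$V_p(\omega)=\infty\ \text{ if }1\le p<\overline{\dim}\,\mathbb T,\qquad V_p(\omega)<\infty\ \text{ if }p>\overline{\dim}\,\mathbb T, \tag{1.1}$$
where $\overline{\dim}$ is the upper box dimension. This leaves out the critical exponent. Our purpose is to replace (1.1) by necessary and sufficient conditions valid for every $p$, and to find their analogue for spaces other than trees.

A tree is coded by many paths, its contour functions, which explore the branches in different orders. In Section 2, we attach three numbers to the rooted metric space $\mathbb T$, none of which involves an order. The first, $B_p$, is the sum of the $p$th powers of the lengths in the decomposition of $\mathbb T$ into longest arcs. The second, $P_p$, is the packing content. The third, $F_p$, is the least mass of a measure which puts enough weight on the low branches of sufficiently many arcs.

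In Section 3, we prove (Theorem 3.1) that, with constants depending only on $p$,
$$\sup_\omega V_p(\omega)\asymp B_p(\mathbb T),\qquad \inf_\omega V_p(\omega)\asymp F_p(\mathbb T), \tag{1.2}$$
where $\omega$ ranges over the contour functions of $\mathbb T$. Of the four inequalities in (1.2), the upper bound by $B_p$ is Picard's. The theorem implies (1.1) and settles the critical case:

- if $B_p<\infty$, every contour function has finite $p$-variation;
- if $F_p=\infty$, none has;
- otherwise, both behaviours occur.

The third case arises for each $p>1$. One may hope to replace $F_p$ by the simpler quantity $P_p$. We show that this is possible for doubling trees and impossible in general (Propositions 3.3 and 3.4).

In Section 4, we allow paths which return to a branch after leaving it. The packing content then gives the exact answer, and the tree structure is no longer needed. For every compact connected metric space $X$, Theorem 4.1 gives
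$$\inf\{V_p(\gamma);\ \gamma\text{ is a continuous path onto }X\}\asymp P_p(X), \tag{1.3}$$
where $P_p(X)$ is defined with connected components of balls. The same theorem describes the occupation measures of Hölder paths. It answers the question of Badger, Naples and Vellis [4, Section 1.3], who asked for a characterization of Hölder curves. It also settles two problems left open in [5] and [8] (Corollaries 4.3 and 4.4).

The Appendix contains two combinatorial lemmas, on sharing masses along a line and on connected partitions of a graph.

**Remark 1.1.** Perez [14] expressed Picard's upper bound through persistence barcodes and extended the dimension formula to functions on other spaces. Gröger and Troscheit [12] reproved (1.1) by means of packings, and compared variations at a fixed scale with covering numbers of the tree. These results do not characterize the finiteness of $V_p$ at the critical exponent.

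**Remark 1.2.** For $p=1$, (1.3) amounts to Ważewski's theorem on continua of finite length. For $p>1$, even Ahlfors regularity does not make a curve a Hölder curve [4]. Finite packing content is known to be necessary [3]. Known sufficient conditions involve self-similarity [16, 5], flatness [4], or the convergence of a series over all scales [7, 8]. Balka and Keleti [6] characterized Hölder images of compact subsets of an interval by a minimum over orderings of finite sets. The idea of paying for the passage along an arc with branches grafted on each of its sides comes from Remes [16].

**Remark 1.3.** Throughout, $p\ge1$ is fixed. The letters $c$ and $C$, and the constants implied by $\gtrsim$, are positive and depend only on $p$; we do not optimize them. Balls $B(x,r)$ are closed, and measures are finite Borel measures.

## 2. Trees, packings and tours

This section defines the three quantities, and a discrete procedure for constructing Hölder paths.

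### 2.1. Contour functions and bars

Let $(\mathbb T,\delta)$ be a compact real tree with root $O$, not reduced to a point. The level of $x$ is $\ell(x):=\delta(O,x)$. If $x\in[O,z]$, we say that $z$ is above $x$ and that the arc $[x,z]$ is ascending. We denote by $h(x)$ the greatest length of an ascending arc issued from $x$. The components of the set of points strictly above $x$ are the branches at $x$.

A continuous function $\omega$ on $[0,\tau]$ is a *contour function* of $\mathbb T$ if $\omega=\ell\circ\pi$ for a map $\pi$ onto $\mathbb T$ such that $\pi(0)=\pi(\tau)=O$ and
$$\delta(\pi(s),\pi(t))=\omega(s)+\omega(t)-2\inf_{[s,t]}\omega\qquad(s\le t). \tag{2.1}$$
We use the following standard facts; see [10] and [15, Section 2.1]. The infimum in (2.1) is the level of the highest common ancestor of $\pi(s)$ and $\pi(t)$. The points above $x$ are those visited between the first and last visits to $x$. Each branch is explored during a single excursion interval of $\omega$.

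Any nonconstant continuous real path becomes a contour function of its tree after the addition of a constant and of two monotone pieces [15, (2.12)]. This multiplies $V_p$ by at most $3^p$. Càdlàg paths are reduced to continuous ones by [15, Theorem 3.10].

Inserting times of minimum in a subdivision, we see from (2.1) that
$$V_p(\omega)\le V_p(\pi)\le2^{p-1}V_p(\omega). \tag{2.2}$$
We also recall [11, Chapter 5] that a continuous path with finite $p$-variation can be reparametrized on $[0,V_p(\gamma)]$ so that
$$d(\gamma(s),\gamma(t))^p\le|t-s|. \tag{2.3}$$
This operation does not change the tree coded by a contour function.

Put $\mathbb T_0:=\{O\}$. If $\mathbb T_{n-1}\neq\mathbb T$, choose a point $z_n$ at maximal distance $b_n$ from $\mathbb T_{n-1}$, let $x_n$ be the point of $\mathbb T_{n-1}$ nearest to it, and put $\mathbb T_n:=\mathbb T_{n-1}\cup[x_n,z_n]$. The arcs $[x_n,z_n]$ are the *bars* of the tree (see [14]). The sequence $(b_n)$ is nonincreasing, and $z_1,\dots,z_n$ are at mutual distances at least $b_n$. Hence the sequence is finite or tends to $0$, and the bars cover $\{h>0\}$. On $(x_n,z_n]$ one has $h=\delta(\cdot,z_n)$. Denoting the length measure by $\lambda$, we can therefore define
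$$B_p(\mathbb T):=\sum_n b_n^p=p\int_{\mathbb T}h^{p-1}\,d\lambda. \tag{2.4}$$

### 2.2. Packings and measures

A *continuum* is a compact connected metric space $X$ of diameter $\Delta>0$. Let $K(x,r)$ be the connected component of $x$ in $B(x,r)$. In a tree or in a geodesic space, it is the whole ball. Define
$$P_p(X):=\sup\Big\{\sum_i r_i^p;\ 0<r_i\le\Delta,\ \text{the sets }K(x_i,r_i)\text{ are pairwise disjoint}\Big\}.$$
We call a measure $\mu$ on $X$ *admissible* if
$$\mu(K(x,r))\ge r^p\qquad\text{for all }x\in X\text{ and }0<r\le\Delta. \tag{2.5}$$
The occupation measure of a path is the image of Lebesgue measure by the path.

**Lemma 2.1.**

1. *The occupation measure of a path onto $X$ satisfying (2.3) is admissible.*
2. *One has $P_p(X)\le\mu(X)$ for every admissible $\mu$, and $P_p(X)\le V_p(\gamma)$ for every continuous path $\gamma$ onto $X$.*
3. *If $P_p(X)<\infty$, there is an admissible measure of mass at most $3^pP_p(X)$.*

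*Proof.* In the first statement, the time interval has length at least $\Delta^p$. A time of visit to $x$ thus belongs to a subinterval of length $r^p$, whose image lies in $K(x,r)$. The second statement follows from the definitions, the first statement and (2.3).

For the third, we use the local ratio method [9]. Consider finitely many sets $K_i=K(x_i,r_i)$ with $r_1\le r_2\le\dots\le\Delta$. Let $N(i)$ be the set of $j<i$ such that $K_j$ meets $K_i$, and define successively
$$a_i:=\Big(r_i^p-\sum_{j\in N(i)}a_j\Big)_+ .$$
If $j\in N(i)$, then $x_j\in K(x_i,3r_i)$. The measure $\nu$ with masses $a_i$ at the points $x_i$ therefore satisfies $\nu(K(x_i,3r_i))\ge r_i^p$.

Now run through the indices in decreasing order, and select $i$ if $a_i>0$ and $K_i$ is disjoint from the sets already selected. Each $j$ with $a_j>0$ is selected or belongs to $N(i)$ for a selected $i$. For a selected $i$, we have $a_i+\sum_{N(i)}a_j=r_i^p$. Thus $\nu(X)\le P_p(X)$.

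The measures of mass at most $P_p(X)$ form a weakly compact set. In this set, each condition $\nu(K(x,3r))\ge r^p$ is closed, because $K(x,3r)$ is closed. Any finite number of these conditions can be satisfied together, so some $\nu$ satisfies them all, and $3^p\nu$ is admissible. ∎

### 2.3. Fed arcs

Let $[x,z]$ be an ascending arc of $\mathbb T$, and let $[u,v]$ be an ascending subarc. We denote by $E_z(u,v)$ the union of the open arc $(u,v)$ and of those components of $\mathbb T\setminus[O,z]$ which are attached to $(u,v)$ and stay strictly below the level $\ell(z)$. A measure $\mu$ *feeds* $[x,z]$ if
$$\mu(E_z(u,v))\ge\delta(u,v)^p\qquad\text{for every ascending subarc }[u,v].$$
We call $\mu$ a *feeding measure* if, for every $x$ and every $0<r\le h(x)$, it feeds at least one ascending arc of length $r$ issued from $x$. With $\inf\varnothing=\infty$, define
$$F_p(\mathbb T):=\inf\{\mu(\mathbb T);\ \mu\text{ is a feeding measure}\}.$$

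### 2.4. Discrete trees and tours

An *$\varepsilon$-tree* in $X$ is a finite rooted graph-theoretic tree $T$ whose vertices are distinct points of $X$. Adjacent vertices are required to be at distance at most $\varepsilon$, and each vertex has a mass $m(v)\ge\varepsilon^p$. We write $T_u$ for the subtree made of $u$ and its descendants. A *side tree* of an ascending path $v_0,\dots,v_n$ is a tree $T_w$, where $w$ is a child of some $v_i$ and is not on the path; it is attached at $v_i$.

A *word* is a finite sequence of vertices, called its letters. Its *weight* is the sum of their masses, counted with multiplicity. A *factor* is a block of consecutive letters. A word $x_1\cdots x_N$ is a *tour with constant $C_0$* if each vertex occurs between one and six times, consecutive letters are at distance at most $2\varepsilon$, and
$$d(x_i,x_j)^p\le C_0\sum_{k=i}^j m(x_k)\qquad(i\le j). \tag{2.6}$$
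With a tour we associate a step path, which reads the letters in order and divides the time $m(v)$ equally among the occurrences of $v$.

**Lemma 2.2.** *Let $X$ be compact. Suppose that, along a sequence $\varepsilon\to0$, we have $\varepsilon$-trees with tours of constant $C_0$, whose mass distributions have total mass $\mu(X)$ and converge weakly to $\mu$. Then a subsequence of the step paths converges uniformly to a path $\gamma$ on $[0,\mu(X)]$. This path has occupation measure $\mu$ and satisfies $d(\gamma(s),\gamma(t))^p\le6C_0|t-s|$.*

*Proof.* The letters read strictly between those read at times $s<t$ have total weight at most $6(t-s)$. Hence the step paths satisfy
$$d(\gamma_\varepsilon(s),\gamma_\varepsilon(t))\le\big(6C_0(t-s)\big)^{1/p}+4\varepsilon .$$
The Arzelà–Ascoli argument gives a uniformly convergent subsequence, and the occupation measures pass to the limit. ∎

## 3. Critical variation and contour functions

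### 3.1. The largest and the smallest variation

**Theorem 3.1.** *Every contour function $\omega$ of $\mathbb T$ satisfies*
$$F_p(\mathbb T)\le V_p(\omega)\le2B_p(\mathbb T).$$
*Moreover, $\mathbb T$ has contour functions $\omega_-$ and $\omega_+$ such that*
$$V_p(\omega_-)\le CF_p(\mathbb T),\qquad V_p(\omega_+)\ge B_p(\mathbb T).$$

The main difficulty is to choose the order of the branches for $\omega_-$, and we first do this for a finite rooted tree $T$. In the next lemma, $\ell$ is the graph distance to the root, $\operatorname{top}(u)$ is the greatest level in $T_u$, and $|I|$ is the number of vertices of a path $I$.

Suppose that the children of each vertex are ordered from left to right. The *left weight* of an ascending path $v_0,\dots,v_n$ is the mass of its vertices, plus the mass of the side trees attached at some $v_i$, $i<n$, on the left of $v_{i+1}$. The *right weight* is defined symmetrically. Both weights increase with the path.

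**Lemma 3.2.** *Suppose that all masses are at least $1$, and that the following holds.*

> (F) *For every vertex $u$ and every integer $y\in[\ell(u),\operatorname{top}(u)]$, there is an ascending path $u=v_0,\dots,v_n$ ending at level $y$ with this property: for all $i<j$, the vertices $v_i,\dots,v_{j-1}$ and the side trees attached to them with top less than $y$ have total mass at least $(j-i)^p$.*

*Then the children of the vertices can be ordered so that both weights of every ascending path $I$ are at least $c|I|^p$.*

*Proof.* Applying (F) with $y=\operatorname{top}(w)$, and using $m(w)\ge1$, we obtain
$$m(T_w)\ge2^{-p}\big(\operatorname{top}(w)-\ell(w)+1\big)^p. \tag{3.1}$$

*Step 1: the order.* We partition $T$ into ascending paths called spines, grouped into frames. A frame has an origin $o$ and a protected side. We describe a frame protected on the left; the other kind is its mirror image. The root of $T$ is the origin of a first frame.

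Put $y_j:=\ell(o)+2^j-1$. Each spine of the frame has a rank $j\ge0$ and ends at level $y_j$. The spine of rank $0$ is $\{o\}$. Suppose that a spine of rank $j$ is to start at a vertex $u$ with $\ell(u)\le y_j\le\operatorname{top}(u)$. Call a subtree *tall* if it reaches level $y_j$, and *low* otherwise. Take the path from $u$ to level $y_j$ given by (F).

- If no vertex of this path, except the last one, has two children with tall subtrees, this path is the spine.
- Otherwise, let $f$ be the first such vertex, and let $f'$ be a child of $f$ with the greatest top. The spine follows the path up to $f$, goes to $f'$, and then follows the path from $f'$ to level $y_j$ given by (F).

List the low side trees along the spine, and place them on the left or on the right according to the two-colouring given by Lemma A.1 for their masses. Place all tall side trees on the right. The side trees at the last vertex are tall, and are regarded as placed on the right. Remaining ties are broken arbitrarily.

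A side tree which reaches level $y_{j+1}$ and is not attached at $f$ *continues the frame*: its root starts a spine of rank $j+1$. The root of any other side tree is the origin of a new frame, which is protected on the side where that tree was placed.

A spine of rank $j\ge1$ starts at level at most $y_{j-1}+1$. Hence a spine of rank $j$ has at least $2^{j-1}$ vertices. In Steps 2–5 we consider a frame protected on the left.

*Step 2: if $I$ lies in a spine, both its weights are $\gtrsim|I|^p$.* The spine consists of at most two pieces of paths given by (F). So $I$ contains twelve consecutive blocks of $b=\lfloor(|I|-2)/24\rfloor$ edges within one piece. If $b\le0$, it suffices to use that masses are at least $1$. Otherwise, the vertices and low side trees of each block have mass at least $a=b^p$. This remains true if the mass of each side tree is truncated at $a$. By Lemma A.1, each weight is at least $12a/6-a=a$.

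*Step 3: if $I$ contains the first vertex $u$ of a spine of rank $j$, and leaves this spine for a side tree which continues the frame, both its weights are $\gtrsim2^{jp}$.* Let $v$ be the last vertex of $I$ on the spine. If the path from $u$ to $v$ has at least $2^{j-2}$ vertices, Step 2 applies. Otherwise $y_j-\ell(v)>2^{j-2}$. In this case a tall side tree is attached at $v$, which is not the last vertex of the spine. So $f$ exists and comes strictly before $v$. A tall side tree attached at $f$ lies on the right of $I$, and the subtree containing the rest of the spine above $v$ lies on its left. Both have mass $\gtrsim2^{jp}$ by (3.1).

*Step 4: if $I$ lies in the union of the spines of the frame, both its weights are $\gtrsim|I|^p$.* The path meets spines of consecutive ranks, the last one being $j$. If it meets at most two spines, use Step 2. Otherwise, its part before the last spine has at most $2^{j-1}$ vertices, and Step 3 applies to the spine of rank $j-1$. Its part in the last spine is covered by Step 2.

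*Step 5: if $I$ starts at $o$, its weight on the protected side is $\gtrsim|I|^p$.* By Step 4, we may assume that $I$ leaves the frame from a spine of rank $j$ and enters a side tree $T_w$. If $\operatorname{top}(w)<y_{j+1}$, then $|I|\le2^{j+1}$. We then apply Step 3 to the spine of rank $j-1$, the case $j=0$ being trivial. Otherwise $T_w$ is attached at $f$. Then $T_{f'}$ lies on the left of $I$ and reaches at least as high as $T_w$. By (3.1), the left weight is $\gtrsim|I\cap T_w|^p$, and Step 4 covers $I\setminus T_w$.

*Step 6: conclusion.* Let $I$ be any ascending path. By symmetry, it suffices to estimate its right weight. Step 4 covers the parts of $I$ in the first two frames that it meets. If the second frame is protected on the right, Step 5 covers all of $I$ from its origin onwards. Suppose therefore that it is protected on the left, and that $I$ leaves it for a side tree $T_w$.

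If the frame with origin $w$ is protected on the right, Step 5 covers $I\cap T_w$. If not, $T_w$ was placed on the left of its spine, so it is low. The subtree containing the rest of that spine then lies on the right of $I$ and reaches higher than $T_w$. By (3.1), the right weight is $\gtrsim|I\cap T_w|^p$. In all cases $I$ is divided into at most three parts, and its right weight dominates the $p$th power of the size of each. ∎

*Proof of Theorem 3.1.* There are four steps.

*Step 1: the largest variation.* In view of (2.4), the bound $V_p(\omega)\le2B_p(\mathbb T)$ is inequality (3.5) of [15].

To construct $\omega_+$, we assign to bar $n$ a nondegenerate closed interval $J_n\subset[0,1]$ and a continuous function $e_n$ vanishing outside $J_n$. The bars with $x_n=O$ receive disjoint intervals. The function $e_n$ increases linearly from $0$ to $b_n$ on the first half of $J_n$, and is nonincreasing on the second half. For each bar $k$ with $x_k\in(x_n,z_n)$, we make $e_n$ constant, with value $\delta(x_n,x_k)$, on an interval $J_k$ of the second half. These countably many intervals can be taken disjoint.

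By induction, $e_1+\dots+e_N$ is a contour function of $\mathbb T_N$. Its projection $\pi_N$ satisfies $\delta(\pi_N(t),\pi_M(t))\le b_{N+1}$ for $M>N$. The projections thus converge uniformly to a map onto $\mathbb T$, and (2.1) passes to the limit. So $\omega_+:=\sum e_n$ is a contour function of $\mathbb T$. It increases by $b_n$ on the first half of $J_n$, and these halves do not overlap. Hence $V_p(\omega_+)\ge B_p(\mathbb T)$.

*Step 2: the lower bound.* Suppose that $V_p(\omega)<\infty$, and parametrize $\omega$ as in (2.3). The occupation measure $\mu$ of $\pi$ has mass $V_p(\omega)$. We check that it is a feeding measure.

Let $0<r\le h(x)$. Let $t$ be the first time, after the first visit to $x$, at which $\omega(t)=\ell(x)+r$. Then $z:=\pi(t)$ is above $x$. For an ascending subarc $[u,v]$ of $[x,z]$, let $s_1$ be the last time before $t$ at level $\ell(u)$, and let $s_2\le t$ be the first time after $s_1$ at level $\ell(v)$.

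If $s_1<s<s_2$, then $\ell(u)<\inf_{[s,t]}\omega<\ell(v)$. So $\pi(s)$ lies on $(u,v)$ or in a component of $\mathbb T\setminus[O,z]$ attached to $(u,v)$. Such a component is entirely explored between $s_1$ and $t$, and hence stays strictly below $\ell(z)$. Therefore
$$\mu(E_z(u,v))\ge s_2-s_1\ge\delta(u,v)^p,$$
and $F_p(\mathbb T)\le V_p(\omega)$.

*Step 3: discretization.* Let $\mu$ be a feeding measure, and let $\varepsilon\le h(O)$. The points $v$ with $\ell(v)\in\varepsilon\mathbb Z$ and $h(v)\ge\varepsilon$ form a finite tree $T$, in which the parent of a vertex is its ancestor at distance $\varepsilon$. Let $g(\xi)$ be the highest vertex on $[O,\xi]$, so that $\delta(\xi,g(\xi))<2\varepsilon$. Put $m(v):=\mu(g^{-1}(v))$. If $[v,z]$ is a fed arc of length $\varepsilon$, then $E_z(v,z)\subset g^{-1}(v)$. Thus $m(v)\ge\varepsilon^p$, and $T$ is an $\varepsilon$-tree.

Let $u$ be a vertex, and let $y$ be the level in $\mathbb T$ of a vertex of $T_u$. Choose a fed arc $[u,z]$ with $\ell(z)=y+\varepsilon$. It passes through vertices $u=v_0,\dots,v_n$ with $\ell(v_n)=y$. Let $\xi\in E_z(v_i,v_j)$. Either $g(\xi)$ is one of $v_i,\dots,v_{j-1}$, or it belongs to a side tree attached to one of them. In the second case, this side tree lies in the same component of $\mathbb T\setminus[O,z]$ as $\xi$. That component stays below $y+\varepsilon$, so the vertices of the side tree have levels less than $y$. This proves (F), after dividing distances by $\varepsilon$ and masses by $\varepsilon^p$.

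*Step 4: the smallest variation.* Order $T$ by Lemma 3.2. Define words by $W(v):=v\,W(w_1)\cdots W(w_k)\,v$, where $w_1,\dots,w_k$ are the children of $v$ from left to right. Consider an occurrence of $x$ followed by an occurrence of $x'$ in $W(O)$, and let $q$ be the highest common ancestor of $x$ and $x'$ in $T$.

The factor between these occurrences has weight at least the right weight of the path from $q$ to $x$, with $q$ removed. It also has weight at least the left weight of the path from $q$ to $x'$, with $q$ removed. Hence $W(O)$ is a tour with constant $C$.

The lowest level in this factor is $\ell(q)$ or $\ell(q)+\varepsilon$. The highest common ancestor of $x$ and $x'$ in $\mathbb T$ also has its level in $[\ell(q),\ell(q)+\varepsilon]$. So the step path satisfies (2.1) up to an error $2\varepsilon$. The vertices are $2\varepsilon$-dense, and the mass distributions converge to $\mu$. Lemma 2.2 gives a limit $\pi$ which is onto $\mathbb T$ and satisfies (2.1) with $\omega_-:=\ell\circ\pi$. Moreover $V_p(\omega_-)\le C\mu(\mathbb T)$. If $F_p(\mathbb T)<\infty$, it remains to take $\mu(\mathbb T)\le2F_p(\mathbb T)$; otherwise there is nothing to prove. ∎

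### 3.2. Comparison of the three quantities

**Proposition 3.3.** *One has $cP_p(\mathbb T)\le F_p(\mathbb T)\le2B_p(\mathbb T)$. The three quantities are infinite for $p<\overline{\dim}\,\mathbb T$ and finite for $p>\overline{\dim}\,\mathbb T$. If every ball of $\mathbb T$ is covered by $D$ balls of half its radius, then $F_p(\mathbb T)\le CD^{2p}P_p(\mathbb T)$.*

Thus (1.1) is a consequence of Theorem 3.1. Moreover, a doubling tree is coded by a $(1/p)$-Hölder function if and only if its packing content is finite.

*Proof.* The first inequalities follow from Theorem 3.1, Lemma 2.1 and (2.2). There are at most $P_p(\mathbb T)r^{-p}$ disjoint balls of radius $r$, so $P_p(\mathbb T)<\infty$ implies $\overline{\dim}\,\mathbb T\le p$. If $\overline{\dim}\,\mathbb T<q<p$, the separation of $z_1,\dots,z_n$ gives $b_n=O(n^{-1/q})$, so $B_p(\mathbb T)<\infty$.

In the doubling case, let $\mu$ be admissible. Consider any ascending arc $[x,z]$ and a subarc $[u,v]$ of length $r$. Each component attached to the lower half of $(u,v)$ and reaching level $\ell(z)$ contains a point at distance $r/2$ from the arc. These points lie in $B(u,r)$ and are at mutual distances at least $r$, so there are at most $D^2$ of them. Some open subarc of length $r/(2D^2+2)$ therefore carries no such component, and $E_z(u,v)$ contains a ball of radius $r/(6D^2+6)$. Hence $(6D^2+6)^p\mu$ feeds every ascending arc, and we conclude by Lemma 2.1. ∎

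For $p>1$, neither of the first two inequalities can be reversed.

**Proposition 3.4.** *Let $p>1$.*

1. *There is a tree having one contour function of finite $p$-variation and another of infinite $p$-variation.*
2. *There is a tree with $P_p(\mathbb T)<\infty$ whose contour functions all have infinite $p$-variation.*

*Proof of 1.* Choose an even integer $q$ with $q^{1-1/p}\ge3$. The lacunary series
$$\omega(t):=\sum_{k\ge0}q^{-k/p}\operatorname{dist}(q^kt,\mathbb Z),\qquad 0\le t\le1,$$
is $(1/p)$-Hölder continuous. Consider an interval $[jq^{-k},(j+1)q^{-k}]$. The terms of index greater than $k$ vanish at its midpoint and at its ends. The terms of index less than $k$ vary in total by at most $q^{-k/p}/4$ on each half. So the value at the midpoint exceeds the values at both ends by at least $q^{-k/p}/4$.

The tree thus has $q^k$ disjoint branches of at least this height, and $\mathbb T_{q^k-1}$ misses one of them. It follows that $b_{q^k}\ge q^{-k/p}/4$, so $B_p(\mathbb T)=\infty$. Theorem 3.1 provides the second contour function.

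*Proof of 2.* Let $\mathcal W(\mathbb S)$ be the infimum of $V_p$ over the contour functions of a tree $\mathbb S$. Suppose that a tree $\mathbb S$ with finitely many leaves is grafted by its root on a larger tree. In a contour function of the latter, the excursions which explore $\mathbb S$ concatenate into a contour function of $\mathbb S$. Their $p$-variations add up to at least $\mathcal W(\mathbb S)$, because $|a-b|^p\le a^p+b^p$ for $a,b\ge0$.

*Step 1.* Let $\Gamma$ be the supremum of the scale-invariant ratio $\mathcal W(\mathbb S)/\nu(\mathbb S)$, over trees $\mathbb S$ with finitely many leaves and admissible measures $\nu$. We prove that $\Gamma=\infty$. Assume the contrary.

Let $\mathbb B$ be the complete binary tree of depth $n$ with edges of length $1$, and let $\Lambda$ be its total length. There is a constant $A$, independent of $n$, such that in $\mathbb B$
$$A\,\lambda(B(x,r/2))\ge r^p\qquad(0<r\le2n+2). \tag{3.2}$$
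Indeed, this ball has length at least $\min(r/2,1)$, and for $r\ge8$ it contains a complete binary tree of depth $\lfloor r/4\rfloor-1$. Fix $n$ with $n^{p-1}>\Gamma A$.

Take $\Gamma'<\Gamma$ and a pair $(\mathbb S,\nu)$ with ratio at least $\Gamma'$. Let $\eta$ be the inverse of an integer at least $6$. Call grid points the $\Lambda/\eta$ points of $\mathbb B$ whose level is a positive multiple of $\eta$. At each of them, graft equal scaled copies of $(\mathbb S,\nu)$ with total mass $A\eta$. We take so many copies that each has diameter at most $\eta$. Let $\mu$ be the sum of the measures on the copies, of $(6\eta)^{p-1}\lambda|_{\mathbb B}$, and of an atom $(6\eta)^p$ at each grid point.

This measure is admissible on the new tree. For a ball of radius $r\le6\eta$ centred on $\mathbb B$, use the length measure. For such a ball centred in a copy, use the measure of the copy if $r$ is at most its diameter, and the atom at its root otherwise. For $r\ge6\eta$, let $x'$ be the point of $\mathbb B$ nearest to the centre. The ball contains all copies grafted within distance $r/2+\eta$ of $x'$, and (3.2) applies. The mass of $\mu$ is $A\Lambda+O(\eta^{p-1})$ as $\eta\to0$.

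Consider a contour function of the new tree, and the first time $t$ at which it visits a leaf of $\mathbb B$. It increases by $n$ on $[0,t]$. Before $t$, it has visited only the arc from the root to this leaf and copies grafted on this arc, because any other branch of $\mathbb B$ contains a leaf. The copies grafted elsewhere have total mass $A(\Lambda-n)$ and are explored after $t$. Thus its $p$-variation is at least $n^p+\Gamma'A(\Lambda-n)$. Letting $\eta\to0$ and $\Gamma'\to\Gamma$, we get the contradiction
$$\Gamma\ge\Gamma+\frac{n^p-\Gamma An}{A\Lambda}>\Gamma .$$

*Step 2.* By scaling, we can now choose pairs $(\mathbb S_k,\nu_k)$ with $\nu_k(\mathbb S_k)=2^{-k}$ and $\mathcal W(\mathbb S_k)\ge1$. Their diameters are at most $2^{-k/p}$, so gluing them at their roots gives a compact tree $\mathbb T$. It satisfies $\mathcal W(\mathbb T)=\infty$. On the other hand, $\sum\nu_k$ plus an atom $(\operatorname{diam}\mathbb T)^p$ at the root is admissible, so $P_p(\mathbb T)<\infty$. ∎

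## 4. Critical variation and continua

### 4.1. Hölder curves

A continuum is a *$(1/p)$-Hölder curve* if it is the image of $[0,1]$ by a $(1/p)$-Hölder map.

**Theorem 4.1.** *Let $X$ be a continuum. Every admissible measure $\mu$ is the occupation measure of a path $\gamma$ from $[0,\mu(X)]$ onto $X$ such that*
$$d(\gamma(s),\gamma(t))^p\le C|t-s| .$$
*Consequently, with the infimum taken over the continuous paths onto $X$,*
$$P_p(X)\le\inf_\gamma V_p(\gamma)\le CP_p(X).$$
*In particular, $X$ is a $(1/p)$-Hölder curve if and only if $P_p(X)<\infty$, and if and only if it carries an admissible measure.*

By Lemma 2.1, the condition on $\mu$ is also necessary, up to a constant factor. Notice that the second tree of Proposition 3.4 is a $(1/p)$-Hölder curve. The proof must therefore use paths which enter some branches more than once. This is done in the next lemma, where the tour makes a preliminary visit to some of the branches.

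**Lemma 4.2.** *Let $T$ be an $\varepsilon$-tree in a metric space such that*
$$m(T_u\setminus T_v)\ge d(u,v)^p\qquad\text{whenever }v\in T_u. \tag{4.1}$$
*Then $T$ has a tour with constant $C$.*

*Proof.* The proof has five steps.

*Step 1: the word.* Put $\rho(u):=\max_{z\in T_u}d(u,z)$. The spine of $u$ is an ascending path $u=v_0,\dots,v_n$ with $d(u,v_n)=\rho(u)$. We start with the spine of the root and continue with the spines of the roots of its side trees, and so on. This partitions $T$ into spines, whose first vertices we call *heads*.

Fix a head $u$, and put $\sigma_i:=\max_{j\le i}d(u,v_j)$. List the side trees along the spine, and colour them with $1,\dots,6$ by Lemma A.1 applied to their masses.

We define numbered *passes* over the spine. Passes 1 to 4 list $v_0,\dots,v_n$, alternately upwards and downwards. Some heads will be given a *range* $s<\rho(u)$. For such a head, passes 5 and 6 list $v_0,\dots,v_k$ upwards and then downwards, where $k$ is the last index with $\sigma_k\le s/3$. Then $k<n$ and
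$$d(u,v_k)>s/3-\varepsilon. \tag{4.2}$$
Further words are inserted in the passes. Those inserted at $v_i$ come just after $v_i$ in an upward pass, and just before it in a downward pass. The main word $M(u)$ is the concatenation of passes 1 to 4. If $u$ has a range, its short word $S(u)$ is the concatenation of passes 5 and 6.

Let $T_w$ be a side tree attached at $v_i$, with colour $\alpha$. Its words are inserted at $v_i$ as follows.

- (a) If pass $\alpha$ does not exist or does not reach $v_i$, or if $\sigma_i<\varepsilon$, then $w$ has no range and $M(w)$ goes in pass 2.
- (b) Otherwise, if $\rho(w)\le\sigma_i$, then $w$ has no range and $M(w)$ goes in pass $\alpha$.
- (c) Otherwise $w$ has range $\sigma_i$, the word $S(w)$ goes in pass $\alpha$, and $M(w)$ goes in pass 2.

The root has no range. These rules determine the ranges starting from the root, and then the words starting from the leaves. If $w$ has no range, then $M(w)$ contains every vertex of $T_w$. Each vertex occurs four or six times in the main word of the root. Every main or short word begins and ends with its head, so consecutive letters are at distance at most $2\varepsilon$. It remains to prove (2.6).

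*Step 2: in a pass other than pass 2, the letter $v_i$ and the words inserted at $v_i$ lie in $B(u,3\sigma_i)$.* This implies that a short word of range $s$ stays within distance $s$ of its head, and we prove both facts by induction on the size of $T_u$. An inserted word comes from rule (b) or (c), so it lies in $B(w,\sigma_i)$. Moreover $d(u,w)\le\sigma_i+\varepsilon\le2\sigma_i$.

*Step 3.* Fix an integer $L\ge18(24^p+1)$, and put $\theta:=(8L)^{-p}$. We claim that *in every pass, the factor between two spine letters $v_i$ and $v_j$, these letters included, has weight at least $\theta\,d(v_i,v_j)^p$.*

We argue by induction on the size of $T_u$. Consider pass $\alpha$, let $i<j$, and put $r:=d(v_i,v_j)$. If $r\le8L\varepsilon$, the mass of a single letter is enough. Otherwise, for $0\le q\le L$, let $l_q$ be the first index $l\ge i$ such that
$$d(v_i,v_l)\ge\frac r2+\frac{qr}{2L}.$$
Then $i<l_0<\dots<l_L\le j$ and $d(v_{l_q},v_{l_{q+1}})\ge r/(4L)$. For $l\ge l_0$, we also have $\sigma_l\ge d(v_i,v_{l_0})/2\ge r/4\geq\varepsilon$.

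Put $a:=\theta(r/24)^p$, so that $a\le(r/4L)^p$. By (4.1), the spine vertices with index in $[l_q,l_{q+1})$ and their side trees have total mass at least $a$. This remains true if the mass of each side tree is truncated at $a$. We sum over $q$ and apply Lemma A.1. The masses of the spine vertices with index in $[l_0,l_L)$, together with the truncated masses of their side trees of colour $\alpha$, add up to at least
$$(L/18-1)a\ge24^pa=\theta r^p.$$

Each of these side trees contributes at least its truncated mass to the factor. Indeed, rule (a) does not apply to it. Under rule (b), $M(w)$ has weight at least $m(T_w)$. Under rule (c), the range is at least $r/4$. By (4.2), pass 5 of $w$ then joins two vertices at distance at least $r/12-\varepsilon\ge r/24$, and it has weight at least $a$ by induction. The claim follows.

*Step 4: let $W$ be $M(u)$ or $S(u)$, and consider an occurrence of a letter $x$ in $W$. The prefix of $W$ ending there and the suffix starting there both have weight at least $3^{-p}\theta\,d(u,x)^p$.*

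Suppose first that the occurrence is in the first pass of $W$, at $v_i$ or in a word inserted at $v_i$. The prefix has weight at least $\theta\sigma_i^p$ by Step 3, and $d(u,x)\le3\sigma_i$ by Step 2. Otherwise the prefix contains the whole first pass. For $M(u)$, it then has weight at least $\theta\sigma_n^p$, while $d(u,x)\le\rho(u)=\sigma_n$. For $S(u)$, it has weight at least $\theta\sigma_k^p$, while $d(u,x)\le3\sigma_k$. The suffix is treated in the same way with the last pass, which is pass 4 or pass 6.

*Step 5: conclusion.* Consider a factor of the main word of the root, with first letter $x$, last letter $x'$ and weight $\beta^p$. Notice that $\beta\ge\varepsilon$. Let $W$ be the innermost main or short word containing this factor.

The letter $x$ is a spine letter $v_i$ of $W$, or it belongs to a word inserted at some $v_i$. In the second case, the suffix of that word starting at $x$ lies in the factor. By Step 4, $d(x,v_i)\le3\theta^{-1/p}\beta+\varepsilon$. Similarly, $x'$ is within this distance of the corresponding spine vertex $v_j$.

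The factor meets at most four passes of $W$. By Step 3, the displacement along the spine during each of them is at most $\theta^{-1/p}\beta+2\varepsilon$; the term $2\varepsilon$ accounts for the two extreme spine letters, which may fall outside the factor. Therefore
$$d(x,x')\le10\,\theta^{-1/p}\beta+10\,\varepsilon\le20\,\theta^{-1/p}\beta. \qquad∎$$

*Proof of Theorem 4.1.* By Lemma 2.1, only the first statement has to be proved. We construct $\varepsilon$-trees satisfying (4.1).

*Step 1: a graph.* Let $0<\varepsilon\le\Delta$. Take a maximal set $V\subset X$ of points at mutual distances greater than $\varepsilon/3$. Assigning each point of $X$ to a nearest point of $V$ gives a Borel partition $(X_v)$ with
$$B(v,\varepsilon/6)\subset X_v\subset B(v,\varepsilon/3).$$
Put $m_0(v):=\mu(X_v)\ge(\varepsilon/6)^p$, and join two points of $V$ if their distance is at most $\varepsilon$. Cells of nonadjacent vertices have disjoint closures. Hence the cells meeting a connected subset of $X$ form a connected subgraph. In particular, the graph is connected.

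*Step 2: nested partitions.* Put
$$n:=\lceil2p\rceil,\qquad t:=11\cdot6^n,\qquad R:=t^{n/p}\ge t^2,\qquad r_k:=R^k\varepsilon\quad(k\ge-1).$$
For every $k\ge0$ with $r_{k-1}\le\Delta$, we construct a partition $\mathcal Q_k$ of $V$ into connected sets of diameter at most $r_k$ and $m_0$-mass at least $r_{k-1}^p$. Each partition will be coarser than the preceding one. The partition $\mathcal Q_0$ consists of singletons.

Suppose that $\mathcal Q_k$ is constructed and $r_k\le\Delta$. Contract each $Q\in\mathcal Q_k$ to one vertex, and choose $x_Q\in Q$. Give the contracted graph the metric $d(x_Q,x_{Q'})/(5r_k)$ and the masses $m_0(Q)/r_{k-1}^p\ge1$. Adjacent vertices are at distance at most $1$.

Let $A_Q$ be the family of the sets $Q'$ containing a vertex whose cell meets $K(x_Q,r_k)$. This family is connected and contains $Q$. Its representatives lie within distance $7r_k/3$ of $x_Q$, so its new diameter is at most $1$. By (2.5), its new mass is at least $R^p=t^n$. Lemma A.2 therefore groups the sets of $\mathcal Q_k$ into connected sets of $m_0$-mass at least $r_k^p$ and of $d$-diameter at most $(10t\,6^n+2)r_k\le r_{k+1}$. They form $\mathcal Q_{k+1}$.

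*Step 3: a spanning tree.* Adding edges one level after another, choose a spanning tree $T$ of the graph in which each set of each $\mathcal Q_k$ is connected. Root it anywhere. Let $v\in T_u$ with $v\ne u$, and put $r:=d(u,v)$.

If $r\le6\varepsilon$, then $m_0(T_u\setminus T_v)\ge m_0(u)\ge(r/36)^p$. Otherwise, the path from $u$ to $v$ contains a vertex $z$ with $r/3\le d(u,z)\le r/2$. Choose $k\ge0$ with $r_k\le r/4<r_{k+1}$. The set of $\mathcal Q_k$ containing $z$ is connected in $T$ and avoids $u$ and $v$, so it lies in $T_u\setminus T_v$. Its mass is at least $r_{k-1}^p\ge(r/4R^2)^p$. Hence $T$, with masses $m:=\kappa m_0$ and $\kappa:=(4R^2)^p$, is an $\varepsilon$-tree satisfying (4.1).

*Step 4: the limit.* The mass distributions converge weakly to $\kappa\mu$ as $\varepsilon\to0$. Lemmas 4.2 and 2.2 give a Hölder path with occupation measure $\kappa\mu$, and we divide time by $\kappa$. The image of the path is compact and carries $\mu$. Since $\mu$ has full support, the path is onto. ∎

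### 4.2. Applications

Badger and Vellis [5] proved the next statement with $p$ replaced by any larger number, and left the endpoint open. The endpoint was known for self-similar sets of positive $p$-dimensional Hausdorff measure [16, 5].

**Corollary 4.3.** *Let the continuum $X$ be the attractor of finitely many contractions $\phi_i$, with Lipschitz constants $L_i\in(0,1)$, and define $p$ by $\sum L_i^p=1$. Then $X$ is a $(1/p)$-Hölder curve.*

*Proof.* By [13], $X$ has finite $p$-dimensional Hausdorff measure, so $p\ge1$, and it carries a probability measure $\mu=\sum L_i^p\,\mu\circ\phi_i^{-1}$. Given $x\in X$ and $r\le\Delta$, there is a set $\phi_{i_1}\circ\dots\circ\phi_{i_n}(X)$ containing $x$ such that
$$(\min_iL_i)\,r/\Delta\le L_{i_1}\cdots L_{i_n}\le r/\Delta .$$
This set is connected and has diameter at most $r$, so it lies in $K(x,r)$. Its measure is at least $(L_{i_1}\cdots L_{i_n})^p$. Thus a multiple of $\mu$ is admissible. ∎

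Let $\mathcal S(r)$ be the least number of connected sets of diameter at most $r$ needed to cover $X$. The following analogue of (1.1) answers a problem of Banakh and Tuncali recalled in [8].

**Corollary 4.4.** *For every locally connected continuum $X$,*
$$\inf\{p\ge1;\ X\text{ is a }(1/p)\text{-Hölder curve}\}=\limsup_{r\to0}\frac{\log\mathcal S(r)}{\log(1/r)} .$$

*Proof.* A $(1/p)$-Hölder curve satisfies $\mathcal S(r)=O(r^{-p})$. Conversely, if $r_i\ge r$, then $K(x_i,r_i)$ contains any connected set of diameter at most $r$ through $x_i$. A disjoint family thus has at most $\mathcal S(r)$ members with $r_i\ge r$. Hence
$$P_p(X)\le\sum_{k:\,2^{-k}\le\Delta}2^{(1-k)p}\,\mathcal S(2^{-k}).$$
This is finite when $p$ exceeds the upper limit in the statement, which is at least $1$. ∎

**Remark 4.5.** Let $\varphi$ be continuous and strictly increasing, with $\varphi(0)=0$ and $\varphi(r)/r^p$ nonincreasing. Then $\varphi(d)^{1/p}$ is a metric with the same balls as $d$. Applying Theorem 4.1 to it, we see that $X$ is the image of a continuous path of finite $\varphi$-variation if and only if the sums $\sum\varphi(r_i)$ over disjoint families $K(x_i,r_i)$, $r_i\le\Delta$, are bounded.

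**Remark 4.6.** Theorem 4.1 concerns continua which are equal to a Hölder curve. It does not solve the travelling salesman problem of [4], which is to describe the subsets of Hölder curves in a given ambient space by local geometric quantities.

## Appendix

### A.1. Sharing masses along a line

The colouring below, and the proof of its property (ii), are due to Asinowski et al. [1]. We add an integration over thresholds.

**Lemma A.1.** *Let $m_1,\dots,m_N$ be positive and let $k\ge2$. The indices can be coloured with $k$ colours so that, for every interval $I$ of indices, every colour $\alpha$ and every $a>0$,*
$$\sum_{i\in I,\ i\text{ of colour }\alpha}\min(m_i,a)\ \ge\ \frac1{3k}\sum_{i\in I}\min(m_i,a)-a .$$

*Proof.* Insert the indices one at a time, by decreasing mass. We maintain a partial colouring of the inserted indices, taken in their natural order, such that:

- (i) any $k$ consecutive ones contain each colour at most once;
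- (ii) any $3k-2$ consecutive ones contain each colour at least once.

Inserting an uncoloured index preserves (i). Suppose that $3k-2$ consecutive indices miss the colour $\alpha$. By (i), one of the middle $k$ is uncoloured, and giving it the colour $\alpha$ preserves (i). We repeat this until (ii) holds. At the end, the remaining indices are coloured arbitrarily.

For each $s>0$, the set $\{i;\ m_i>s\}$ is the set of inserted indices at some stage. If $n(s)$ of its elements lie in $I$, at least $n(s)/(3k)-1$ of these have colour $\alpha$. Integrate over $0<s<a$. ∎

### A.2. Connected partitions

The proof of the last lemma adapts the degree argument used for network decompositions by Awerbuch, Goldberg, Luby and Plotkin [2].

**Lemma A.2.** *Let $n\ge1$ and $t\ge2$ be integers. Consider a finite graph whose vertices have masses at least $1$, with a metric for which adjacent vertices are at distance at most $1$. Suppose that each vertex $v$ belongs to a connected set $A_v$ of diameter at most $1$ and mass at least $t^n$. Then the vertices can be partitioned into connected sets of mass at least $t^n$ and diameter at most $2t\,6^n$.*

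*Proof.* We assign the vertices to growing connected groups. For $j=n,n-1,\dots,0$, we arrange the following property.

> $(H_j)$ No connected set of unassigned vertices has mass at least $t^j$ and diameter at most $6^j$.

Property $(H_0)$ means that all vertices are assigned. The initial groups are a maximal family of disjoint connected sets of mass at least $t^n$ and diameter at most $6^n$. Then $(H_n)$ holds, and every $A_v$ contains an assigned vertex.

Assume $(H_{j+1})$, and let $U$ be the unassigned set. Take a maximal family $(Y_i)$ of disjoint connected subsets of $U$ of mass at least $t^j$ and diameter at most $6^j$. Choose $v\in Y_i$, and let $Z_i$ be the union of $Y_i$ and of the component of $v$ in $A_v\cap U$. Then $Z_i$ is a connected subset of $U$, has diameter at most $2\cdot6^j$, and has a neighbour outside $U$.

If some $Z_i$ met $t-1$ others, the union of these $t$ sets would be connected, with mass at least $t^{j+1}$ and diameter at most $6^{j+1}$. This is excluded by $(H_{j+1})$. A greedy colouring therefore divides the sets $Z_i$ into $t$ classes of pairwise disjoint sets.

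We treat the classes one after another. For $Z_i$ in the current class, each component of its unassigned part has a neighbour which was assigned before this class was treated. Add the component to the group of that neighbour. The groups remain connected, and their diameters increase by at most $2(2\cdot6^j+1)\le6^{j+1}$ for each class. After the last class, all the sets $Y_i$ are assigned, so $(H_j)$ holds by maximality.

The final diameters are at most $6^n+t\sum_{j=1}^n6^j\le2t\,6^n$. ∎
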